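\documentclass[envcountsame]{llncs}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Rank-1 Bimatrix Games: Short Proofs of the Homeomorphism and the Polynomial Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Adsul, Garg, Mehta and Sohoni proved that an exact Nash equilibrium of a rank-1 bimatrix game can be computed in polynomial
time, and that a certain affine space of such games is homeomorphic to its Nash equilibrium correspondence. We derive both
theorems from the minimax theorem and one inequality about the duality gap of a zero-sum game. Our algorithm bisects an
interval a prescribed number of times, and then returns one optimal vertex of each best response polyhedron. Its analysis
covers degenerate games, and uses no path of equilibria, no breakpoints and no perturbation. The homeomorphism is obtained by
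minimizing a convex function, and the same proof serves for every rank.
\end{abstract}

\section{Introduction}
A bimatrix game is a pair $(A,B)$ of $m\times n$ payoff matrices, one for each of two players. Every such game has a Nash
equilibrium \cite{nash}, but finding one is $\mathcal{PPAD}$-complete \cite{cdt}. Zero-sum games, on the other hand, are
solved by a single linear program (LP).

Kannan and Theobald \cite{kan} measured the distance from the zero-sum case by the rank of $A+B$, which is called the rank of
the game. They asked whether games of small rank can be solved exactly in polynomial time (see also \cite{the}). Adsul, Garg,
Mehta and Sohoni \cite{agms} showed that rank-1 games can, while Mehta \cite{mehta} showed that rank $3$ is already
$\mathcal{PPAD}$-hard. The proof in \cite{agms} assumes non-degeneracy. It shows that the fully-labeled points of a product of
two polyhedra form a monotone path, and runs a binary search for an edge of this path that meets a given hyperplane.

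Garg, Jiang and Mehta \cite{gjm} shortened the analysis of the path and extended it to bilinear games. Adsul, Garg, Mehta,
Sohoni and von Stengel \cite{agmss} gave a new proof in terms of parametrized zero-sum games. It is the simplest proof for all
rank-1 games that we know of. To cover degenerate games, it develops the theory of breakpoints and optimal partitions of a
parametric LP, following Adler and Monteiro \cite{am}. Related one-parameter searches were used by Mehta, Vazirani and
Yazdanbod \cite{mvy} for symmetric equilibria, and by Patris and Panageas \cite{pp} for learning approximate equilibria.

On the structural side, Kohlberg and Mertens \cite{koh} showed that the space of all games of a given size is homeomorphic to
its Nash equilibrium correspondence. The second main theorem of \cite{agms} is the analogue for the space
$\Gamma=\{(A,-A+\alpha\beta^T)\}$, where $A$ and $\beta$ are fixed and $\alpha$ varies. It is proved there for rank $1$ using
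the path, and for rank $k$ by a separate argument. The homeomorphism in \cite{agmss} is a different result, since it keeps
$A+B$ fixed instead of $A$.

\medskip
\noindent{\bf Our contributions.}
We give short proofs of both theorems of \cite{agms}. In Section~\ref{gap} we consider the duality gap of the zero-sum game
associated with a parameter $\lambda$. We bound the gap that results when a row strategy optimal for one parameter is played
against a column strategy optimal for another (Lemma~\ref{le_swap}).

In Section~\ref{hom} this bound yields the homeomorphism for all ranks at once, under the non-degeneracy hypothesis of
\cite{agms} (Theorem~\ref{th_hom}). In Section~\ref{algo} it yields the polynomial time algorithm for every game of rank at
most $1$ (Theorem~\ref{th_alg}). The new point is that the search need not locate an equilibrium, nor even test for one. Once
the search interval is short, \emph{any} vertex that is optimal for the column player at its left end is an exact equilibrium
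strategy. The reason is that, by convexity, this vertex belongs to a pair of vertices with very small regret, and by Cramer's
rule such a regret must be zero. The two sections are independent of each other.

Several ingredients are borrowed. The parameter $\lambda$, the idea of bisecting on it, and the formulas for the homeomorphism
are from \cite{agms}, and the zero-sum formulation is from \cite{agmss}. The regret function is that of Mangasarian and Stone
\cite{ms}. Lemma~\ref{le_swap} is a quantitative form of the standard monotonicity argument, which \cite{agms} also uses.
Proposition~\ref{pr_g} follows Minty's parametrization of a monotone relation \cite{minty} and Moreau's proximal minimization
\cite{moreau}. The principle that a sufficiently accurate solution of a piecewise linear problem can be rounded to an exact
one is also well known; see for instance \cite{ey}.

\section{Games and Nash Equilibrium}
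\subsection{Preliminaries}\label{prel}
{\bf Notations.} Vectors are columns, $\one$ is the all-ones vector, $e_i$ is the $i$th unit vector, and $\|\cdot\|$ is the
Euclidean norm. We write $\max(z)$ and $\min(z)$ for the largest and smallest coordinates of a vector $z$. The $i$th row and
$j$th column of a matrix $A$ are $A_i$ and $A^j$.

Let $\Delta_1\subset\R^m$ and $\Delta_2\subset\R^n$ be the simplices of mixed strategies of the row player and the column
player. The \emph{regret} of $(x,y)\in\Delta_1\times\Delta_2$ in the game $(A,B)$ is
\begin{equation}\label{eq_r}
r(x,y)=\max(Ay)+\max(B^Tx)-x^T(A+B)y.
\end{equation}
This is the sum of what the two players could gain by deviating. So $r\ge0$, and $r(x,y)=0$ iff $(x,y)$ is a Nash equilibrium.
The \emph{best response polyhedra} are
\[
P=\{(y,\pi_1)\in\Delta_2\times\R\mid Ay\le\pi_1\one\},\qquad
Q=\{(x,\pi_2)\in\Delta_1\times\R\mid B^Tx\le\pi_2\one\}.
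\]
They contain no lines, so they have vertices. We rely on two classical results.
\begin{itemize}
\item[$F_1$.] (Minimax theorem \cite{vn}.) For every real $m\times n$ matrix $Z$, we have
$\min_{y\in\Delta_2}\max(Zy)=\max_{x\in\Delta_1}\min(Z^Tx)$.
\item[$F_2$.] (Linear programming \cite{kha,gls}.) If the feasible set of a rational LP has a vertex and the optimum is
finite, then an optimal vertex can be computed in time polynomial in the bit length of the LP.
\end{itemize}

\subsection{Game Space and the Duality Gap}\label{gap}
Fix $A\in\R^{m\times n}$ and $\beta\in\R^{n\times k}$. For rank-1 games $k=1$, so that $\beta$ and $\alpha$ below are vectors
and $\lambda$ is a number. For $\alpha\in\R^{m\times k}$ let $G(\alpha)=(A,-A+\alpha\beta^T)$, and put
\[
\Gamma=\{G(\alpha)\mid\alpha\in\R^{m\times k}\},\qquad
E_\Gamma=\{(\alpha,x,y)\mid (x,y)\mbox{ is a Nash equilibrium of }G(\alpha)\}.
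\]
In $G(\alpha)$, the column player's payoff vector against $x$ is $\beta\lambda-A^Tx$, where $\lambda=\alpha^Tx$. Treating
$\lambda$ as a free parameter, we define the \emph{gap} on $\R^k\times\Delta_1\times\Delta_2$ by
\begin{equation}\label{eq_rho}
\rho(\lambda,x,y)=\max(Ay)+\max(\beta\lambda-A^Tx)-y^T\beta\lambda.
\end{equation}
Let $\N$ be the set of points where $\rho$ vanishes. We call $x$ \emph{$\lambda$-optimal} if it minimizes
$\max(\beta\lambda-A^Tx)$ over $\Delta_1$. We call $y$ \emph{$\lambda$-optimal} if it minimizes $\max(Ay)-y^T\beta\lambda$ over
$\Delta_2$. By compactness, both players have $\lambda$-optimal strategies for every $\lambda$.

\begin{lemma}\label{le_gap}
\begin{enumerate}
\item The gap is non-negative, and for fixed $y$ it is convex in $(\lambda,x)$.
\item $(\lambda,x,y)\in\N$ iff both $x$ and $y$ are $\lambda$-optimal.
\item The regret of $(x,y)$ in $G(\alpha)$ is $\rho(\alpha^Tx,x,y)$. In particular, $(\alpha,x,y)\in E_\Gamma$ iff
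$(\alpha^Tx,x,y)\in\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $y$, the gap is a maximum of affine functions of $(\lambda,x)$, hence convex. For fixed $\lambda$, let
$Z=A-\one(\beta\lambda)^T$. Then $\max(Zy)=\max(Ay)-y^T\beta\lambda$ and $-\min(Z^Tx)=\max(\beta\lambda-A^Tx)$, so
$\rho=\max(Zy)-\min(Z^Tx)$. By $F_1$ its minimum over $(x,y)$ is zero, which proves the first two parts. For the third,
substitute $B=-A+\alpha\beta^T$ in (\ref{eq_r}).\qed
\end{proof}

Both theorems rest on the following inequality.

\begin{lemma}\label{le_swap}
If $(\lambda,x,y)$ and $(\lambda',x',y')$ are in $\N$, then
\[
0\le\rho(\lambda',x',y)\le(y'-y)^T\beta(\lambda'-\lambda).
\]
\end{lemma}
\begin{proof}
Exchanging $y$ and $y'$ between the two points leaves the sum of the four maxima in (\ref{eq_rho}) unchanged. Therefore
\[
\rho(\lambda',x',y)+\rho(\lambda,x,y')=\rho(\lambda,x,y)+\rho(\lambda',x',y')+(y'-y)^T\beta(\lambda'-\lambda).
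\]
The two gaps on the left are non-negative, and the two on the right are zero.\qed
\end{proof}

\section{Low Rank Spaces and Homeomorphism}\label{hom}
In this section the columns of $\beta$ are linearly independent, so that $\Gamma$ is identified with $\R^{m\times k}$. As in
\cite{agms}, we assume that $P$ and
\[
Q'=\{(x,\lambda,\pi_2)\in\Delta_1\times\R^k\times\R\mid\beta\lambda-A^Tx\le\pi_2\one\}
\]
are \emph{non-degenerate}. All we need from this assumption is that, at each point of either polyhedron, the normal vectors of
the tight inequalities are linearly independent.\footnote{In \cite{agms} non-degeneracy is expressed by counting: a vertex of
$P$ has exactly $n$ tight inequalities, and a vertex of $Q'$ has exactly $m+k$. At a vertex, their normals together with the
normal of the one equation span the ambient space. By the count they form a basis. The inequalities tight at any other point
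are among those tight at some vertex, so our condition follows.}

\begin{lemma}\label{le_unique}
If $(\lambda,x,y)$ and $(\lambda,x',y')$ are in $\N$ and $\beta^Ty=\beta^Ty'$, then $x=x'$ and $y=y'$.
\end{lemma}
\begin{proof}
All four strategies are $\lambda$-optimal, and $\beta^Ty=\beta^Ty'$. So we may put
\[
\pi_1=\max(Ay)=\max(Ay'),\qquad\pi_2=\max(\beta\lambda-A^Tx)=\max(\beta\lambda-A^Tx').
\]
Consider the non-negative slack vectors $p=\pi_1\one-Ay$ and $s=\pi_2\one-\beta\lambda+A^Tx$, and define $p'$ and $s'$ likewise
from $y'$ and $x'$. We have $x^Tp+y^Ts=\rho(\lambda,x,y)=0$. By Lemma~\ref{le_gap}(2), the corresponding equation holds for
each of the four pairings of $x,x'$ with $y,y'$. Hence $x$ and $x'$ vanish wherever $p$ or $p'$ is positive, and $y$ and $y'$
vanish wherever $s$ or $s'$ is positive.

Since $x-x'$ and $y-y'$ have coordinate sum zero, and $\beta^T(y-y')=0$, we have
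\begin{align*}
\textstyle\sum_i(x_i-x'_i)\,(A_i,-1)&=\textstyle\sum_j(s_j-s'_j)\,(e_j^T,0),\\
\textstyle\sum_j(y_j-y'_j)\,(-(A^j)^T,\beta_j,-1)&=\textstyle\sum_i(p_i-p'_i)\,(e_i^T,0,0).
\end{align*}
In the first identity, every non-zero coefficient multiplies the normal of an inequality that is tight at $(y,\pi_1)\in P$. In
the second, the same is true at $(x,\lambda,\pi_2)\in Q'$. By non-degeneracy, all the coefficients are zero.\qed
\end{proof}

\begin{proposition}\label{pr_g}
The map $g:\N\to\R^k$ given by $g(\lambda,x,y)=\lambda+\beta^Ty$ is a homeomorphism.
\end{proposition}
\begin{proof}
\emph{Injectivity.} If $g(\lambda,x,y)=g(\lambda',x',y')$, then $\beta^T(y'-y)=\lambda-\lambda'$, and Lemma~\ref{le_swap} gives
$0\le-\|\lambda'-\lambda\|^2$. So $\lambda=\lambda'$ and $\beta^Ty=\beta^Ty'$, and Lemma~\ref{le_unique} applies.

\emph{Surjectivity.} Given $t\in\R^k$, let $y$ minimize $\max(Ay)+\frac12\|t-\beta^Ty\|^2$ over $\Delta_2$, and put
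$\lambda=t-\beta^Ty$. For $y'\in\Delta_2$ and $0<\epsilon\le1$, compare $y$ with $y+\epsilon(y'-y)$. Using the convexity of
$\max(A\,\cdot)$ and dividing by $\epsilon$, we get
\[
0\le\max(Ay')-\max(Ay)-(y'-y)^T\beta\lambda+\tfrac\epsilon2\|\beta^T(y'-y)\|^2.
\]
Letting $\epsilon\to0$ shows that $y$ is $\lambda$-optimal. For any $\lambda$-optimal $x$, the point $(\lambda,x,y)$ lies in
$\N$ and is mapped to $t$.

\emph{Continuity.} Clearly $g$ is continuous. If $t_l\to t$, then the sequence $g^{-1}(t_l)$ is bounded, because its first
component is $t_l-\beta^Ty$ for some $y\in\Delta_2$. Each of its limit points lies in the closed set $\N$ and is mapped to
$t$. Hence $g^{-1}(t_l)\to g^{-1}(t)$.\qed
\end{proof}

\begin{theorem}\label{th_hom}
For every $k\ge1$, if $P$ and $Q'$ are non-degenerate, then $E_\Gamma$ is homeomorphic to $\Gamma$.
\end{theorem}
\begin{proof}
Regard the rows $\alpha_1,\dots,\alpha_m$ of $\alpha$ as vectors in $\R^k$, and define the continuous map
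$f:E_\Gamma\to(\R^k)^m$ by
\[
f(\alpha,x,y)=(\alpha^Tx+\beta^Ty,\ \alpha_2-\alpha_1,\dots,\alpha_m-\alpha_1).
\]
Given $(t,d_2,\dots,d_m)$, put $d_1=0$. By Lemma~\ref{le_gap}(3), a triple $(\alpha,x,y)$ is a preimage of this point iff
$(\alpha^Tx,x,y)=g^{-1}(t)$ and $\alpha_i-\alpha_1=d_i$ for all $i$. These conditions have exactly one solution, namely
\[
(\lambda,x,y)=g^{-1}(t),\qquad\alpha_i=d_i+\lambda-\textstyle\sum_hx_hd_h\quad(1\le i\le m).
\]
By Proposition~\ref{pr_g}, it depends continuously on $(t,d_2,\dots,d_m)$.\qed
\end{proof}

\begin{remark}
The hypothesis cannot simply be dropped. Let $A$ be the $2\times2$ all-ones matrix and $\beta=e_1$. Then $E_\Gamma$ contains
the three-dimensional set $\{(\alpha,x,e_1)\mid\alpha>0,\ x\in\Delta_1\}$, whereas $\Gamma$ is a plane.
\end{remark}

\section{Rank-1 NE: Bisection and Two Vertices}\label{algo}
From now on we make no non-degeneracy assumption. Let $(A,B)$ be a rational game with $\mathrm{rank}(A+B)\le1$. Multiplying by
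the product of all denominators preserves the equilibria and increases the bit length polynomially. So we assume that the
entries of $A$ and $B$ are integers of absolute value at most $M$, where $M\ge1$ is least possible.

Let $\beta^T$ be a row of $A+B$ that contains an entry of largest absolute value. Then $A+B=\gamma\beta^T$ for a rational
vector $\gamma$, with $|\gamma_i|\le1$ and $|\beta_j|\le2M$ for all $i,j$. (If $A+B=0$, take $\gamma=0$.) Thus
$(A,B)=G(\gamma)$, with $k=1$. Put
\[
D=(m+1)!\,(n+1)!\,M^{m+n+2}.
\]

\begin{lemma}\label{le_vertex}
If $(y,\pi_1)$ and $(x,\pi_2)$ are vertices of $P$ and $Q$, and $r(x,y)<1/D$, then $(x,y)$ is a Nash equilibrium.
\end{lemma}
\begin{proof}
The vertex $(y,\pi_1)$ is the unique solution of $n+1$ linear equations with integer data of absolute value at most $M$. By
Cramer's rule, its coordinates have a common denominator $q_1\le(n+1)!\,M^{n+1}$. Likewise, those of $(x,\pi_2)$ have a common
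denominator $q_2\le(m+1)!\,M^{m+1}$. At vertices we have $\pi_1=\max(Ay)$ and $\pi_2=\max(B^Tx)$. Hence
$r(x,y)=\pi_1+\pi_2-x^T(A+B)y$ is a non-negative integer multiple of $1/(q_1q_2)$. Since $q_1q_2\le D$, it is zero.\qed
\end{proof}

Let $K$ be the least integer with $2^K>8MD$. The algorithm {\em Bisect} is given in Table~\ref{a1}. Ties may be broken
arbitrarily.

\begin{table}[!hbt]
\begin{center}
\begin{tabular}{|l|}\hline
{\bf Bisect}($A,B$)\\
\hspace{15pt}$a_1\leftarrow-1$; $a_2\leftarrow1$;\\
\hspace{15pt}{\bf repeat} $K$ times\\
\hspace{30pt}$a\leftarrow(a_1+a_2)/2$; $x\leftarrow$ an $a$-optimal row strategy;\\
\hspace{30pt}{\bf if} $\gamma^Tx\ge a$ {\bf then} $a_1\leftarrow a$ {\bf else} $a_2\leftarrow a$;\\
\hspace{15pt}{\bf endrepeat}\\
\hspace{15pt}$(y,\pi_1)\leftarrow$ a vertex of $P$ minimizing $\pi_1-a_1\beta^Ty$;\\
\hspace{15pt}$(x,\pi_2)\leftarrow$ a vertex of $Q$ minimizing $\pi_2-x^T(A+B)y$, for this $y$;\hspace{10pt}\\
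\hspace{15pt}{\bf return} $(x,y)$;\\
\hline
\end{tabular}
\end{center}
\caption{Bisect Algorithm}\label{a1}
\end{table}

\begin{theorem}\label{th_alg}
For every rational bimatrix game of rank at most $1$, Bisect returns an exact Nash equilibrium in time polynomial in the bit
length of the input.
\end{theorem}
\begin{proof}
Throughout the loop, there exist an $a_1$-optimal $x^1$ and an $a_2$-optimal $x^2$ such that
\begin{equation}\label{eq_inv}
\gamma^Tx^1\ge a_1\qquad\mbox{and}\qquad\gamma^Tx^2\le a_2.
\end{equation}
This holds initially because $|\gamma_i|\le1$, and each update preserves it.

At the end, $a_2-a_1=2^{1-K}$, and the computed $y$ is $a_1$-optimal. Let $y^2$ be an $a_2$-optimal column strategy. By
Lemmas~\ref{le_gap}(2) and~\ref{le_swap},
\[
\rho(a_1,x^1,y)=0\qquad\mbox{and}\qquad
\rho(a_2,x^2,y)\le(a_2-a_1)\,\beta^T(y^2-y)\le2^{1-K}\cdot4M<1/D.
\]
By (\ref{eq_inv}), the segment from $(a_1,x^1)$ to $(a_2,x^2)$ contains a point $(\bar a,\bar x)$ with
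$\gamma^T\bar x=\bar a$. By parts 3 and 1 of Lemma~\ref{le_gap},
\[
r(\bar x,y)=\rho(\bar a,\bar x,y)<1/D.
\]
By (\ref{eq_r}), the last LP minimizes $r(\cdot,y)$ over $\Delta_1$. So the returned pair also has regret less than $1/D$, and
by Lemma~\ref{le_vertex} it is a Nash equilibrium.

For the running time, note that $K=O((m+n)\log((m+n)M))$. An $a$-optimal row strategy is found by minimizing $\pi_2$ subject
to $x\in\Delta_1$ and $a\beta-A^Tx\le\pi_2\one$. So the algorithm solves $K+2$ LPs. Their data have polynomial bit length,
since $a$ and $a_1$ have $O(K)$ bits and $y$ comes from a vertex of $P$. The bound now follows from $F_2$.\qed
\end{proof}

\subsubsection{Comparison with Earlier Approaches.}
The algorithms of \cite{agms,gjm,agmss} search for a piece of $\N$ that meets the hyperplane $\lambda=\gamma^Tx$. Their proofs
must therefore show that $\N$ is a monotone chain of such pieces, explain how to compute a piece, and bound the spacing of the
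pieces. In \cite{agms,gjm} the pieces are edges, which is where non-degeneracy enters. In \cite{agmss} they are polyhedra of
arbitrary dimension, described by optimal partitions.

The proof of Theorem~\ref{th_alg} has none of these steps. The segment from $(a_1,x^1,y)$ to $(a_2,x^2,y)$ is allowed to leave
$\N$, because convexity keeps the gap small along it. The only intermediate value argument is for an affine function on this
segment. Exactness is restored once, at the end, by Lemma~\ref{le_vertex}. The gain is in simplicity, and we claim no
improvement in running time.

\section{Conclusion}
Both main theorems of \cite{agms} come from Lemma~\ref{le_swap}. That the right-hand side of this inequality is non-negative
makes $\lambda+\beta^Ty$ a global coordinate on $\N$ in the non-degenerate case, which gives the homeomorphism in every rank.
That it is small for nearby parameters makes plain bisection sufficient for rank-1 games, degenerate or not. We have not
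revisited the further results of \cite{agms} on enumeration, the index and the fixed point formulation.

\end{document}
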